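\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Br{\mathrm{Br}}
\def\Pic{\mathrm{Pic}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Lie{\mathrm{Lie}}
\def\Tr{\mathrm{Tr}}
\def\rk{\mathrm{rk}\,}
\def\et{\mathrm{\acute et}}
\def\AA{\mathbf{A}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\Ga{\Gamma}
\def\ov{\overline}

\title{Birational pathologies of the Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\section{Introduction}

For a smooth, projective, geometrically integral variety $X$ over a number
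field $k$, the closure of $X(k)$ in the space of adelic points satisfies
$$\ov{X(k)}\ \subset\ X(\AA_k)^{\et,\Br}\ \subset\ X(\AA_k)^{\Br}.$$
Skorobogatov \cite{Sk99} found a surface for which only the third set is
non-empty. Poonen \cite{Po} found a threefold for which only the first set
is empty. Further examples of the latter kind are the surfaces of Harpaz and
Skorobogatov \cite{HS}, the conic and quadric bundles of Colliot-Th\'el\`ene,
P\'al and Skorobogatov \cite{CPS}, and the varieties with trivial Albanese
variety of Smeets \cite{Sm}. Each of them is fibred over a base with
finitely many rational points.

Let us say that $X$ has property (BM) if $X(k)$ is dense in $X(\AA_k)^{\Br}$,
and property (EBM) if $X(k)$ is dense in $X(\AA_k)^{\et,\Br}$. The
archimedean places are included, with their usual topology. Clearly (BM)
implies (EBM). By \cite[Prop.~6.1]{CPS}, the non-emptiness of either set is
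a birational invariant, and so is (BM) when $\Br(X)$ is finite modulo
constant classes. Two questions are left open in \cite[Remark~6.2]{CPS}: is
(BM) always a birational invariant, and is (EBM)?

We show that the answer to both questions is no. The mechanism behind this
also produces counterexamples to the Hasse principle, and for these a rank
inequality replaces the finiteness of the set of rational points of the base.
We prove the following statements, all of them unconditionally:

over every totally real number field, in particular over $\Q$, there is an
abelian surface with property (BM) whose blowing-up at the origin does not
have property (EBM), see Theorem \ref{main1};

over any number field $k$, let $X$ be a variety of dimension at least $2$
with a $k$-point, whose Albanese variety $A$ satisfies
$\rk A(k)<[k:\Q]\dim A$; then some iterated blowing-up $B$ of $X$ fails (EBM),
and there is a conic bundle $Z\to B$ with $Z(k)=\emptyset$ and
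$Z(\AA_k)^{\et,\Br}\neq\emptyset$, see Theorem \ref{main2};

the same conclusions hold, over a suitable finite extension of $k$, for
\emph{every} variety of dimension at least $2$ that has a finite \'etale
covering with non-zero first Betti number, see Theorem \ref{main3};

an abelian variety $A$ of dimension at least $2$ with property (BM) passes it
on to all its smooth projective models if and only if the closure of $A(k)$ in
$A(k\otimes\Q_p)$ is open for every prime $p$, see Theorem \ref{main4}.

The closest earlier result is the example in \cite[Remark~6.2]{CPS}, which
concerns the weaker property obtained by collapsing the connected components at
the archimedean places. It starts from an abelian surface of rank $0$, which
cannot have property (BM). From that example we take the idea of moving an
adelic point inside an exceptional fibre. The behaviour of (BM) under
extension of the ground field was studied by Liang \cite{Li} and Wu \cite{Wu}.
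For obstructions to weak approximation coming from the fundamental group
see \cite{Ha}.

Our method is as follows. For the first statement we need an abelian variety
whose rational points are dense at the real places but thin at the $p$-adic
places. Real density for a Mordell--Weil group of small rank is in general a
problem of transcendence theory, cf.\ \cite{Ma}. We avoid this problem by using
a twisted form of a power of one elliptic curve over $\Q$. Then only one real
period occurs, and Kronecker's theorem applies.

At the $p$-adic places we follow Chabauty \cite{Ch}: when the rank is small,
the rational points satisfy an analytic equation. After blowing up a rational
point $P$ often enough, we find local points above $P$ that are not limits of
solutions of this equation. The \'etale Brauer--Manin set cannot tell these
points from $P$. Finally, in the spirit of \cite{Po} and \cite{CPS}, we build
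a conic bundle whose fibres are locally soluble only near these points.

We do not settle the main question raised in \cite{CPS}, namely whether the
\'etale Brauer--Manin obstruction accounts for all failures of the Hasse
principle on surfaces with finite fundamental group, such as K3 and Enriques
surfaces. See Remark \ref{simply} for what our construction gives in the simply
connected case.

Section \ref{prep} contains two lemmas on birational morphisms. The abelian
varieties are constructed in Section \ref{abelian}. The general construction
is carried out in Section \ref{irregular}, which is independent of Section
\ref{abelian}. Positive results are in Section \ref{positive}.

\section{Brauer--Manin sets and birational morphisms} \label{prep}

From now on a \emph{variety} over a number field $k$ is smooth, projective and
geometrically integral. We write $\Ga_k=\Gal(\bar k/k)$ and
$\ov X=X\times_k\bar k$. For a finite set $S$ of places we put
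$X_S=\prod_{v\in S}X(k_v)$.

An adelic point of $X$ belongs to $X(\AA_k)^{\et,\Br}$ if, for every torsor
$X'\to X$ of a finite $k$-group scheme $G$, it lifts to
$X'^{\sigma}(\AA_k)^{\Br}$ for some twist $X'^\sigma$ by a cocycle
$\sigma\in Z^1(k,G)$. This set is covariantly functorial. It is closed, because
only finitely many twists of a given torsor have adelic points
\cite[Prop.~5.3.2]{Sk}, and each has a compact Brauer--Manin set. In this
section the symbol $*$ stands for either of the superscripts $\Br$ and
$\et,\Br$.

The first lemma is implicit in the proof of \cite[Prop.~6.1]{CPS}.

\begin{lem} \label{bir}
Let $f:Y\to X$ be a birational morphism of varieties. Then
$Y(\AA_k)\to X(\AA_k)$ is surjective, and $Y(\AA_k)^*$ is the inverse image of
$X(\AA_k)^*$. In particular, if $Y$ has property {\rm (BM)} or {\rm (EBM)},
then so does $X$.
\end{lem}
{\em Proof.} The image of $Y(k_v)$ in $X(k_v)$ is compact and dense, so it is
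all of $X(k_v)$. The Brauer group is a birational invariant of smooth projective
varieties, which settles the case $*=\Br$.

By the birational invariance of the fundamental group \cite[X, Cor.~3.4]{SGA1},
any torsor $Y'\to Y$ of a finite $k$-group scheme is of the form
$X'\times_XY$ for a torsor $X'\to X$. For each twist the map
$\Br(X'^\sigma)\to\Br(Y'^\sigma)$ is an isomorphism. So if $y\in Y(\AA_k)$ and
$f(y)$ lifts to $x'\in X'^\sigma(\AA_k)^{\Br}$, then $y$ lifts to
$(x',y)\in Y'^\sigma(\AA_k)^{\Br}$. The opposite inclusion holds by
functoriality. $\Box$

\begin{lem} \label{open}
Suppose that $X(k)$ is dense in $X(\AA_k)^*$, and that for every finite set of
places $S$ the image $\Omega_S$ of $X(\AA_k)^*$ in $X_S$ is open. Then $Y(k)$
is dense in $Y(\AA_k)^*$ for every variety $Y$ birationally equivalent to $X$.
\end{lem}
{\em Proof.} By Hironaka's theorem and Lemma \ref{bir} we can assume that there
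is a birational morphism $f:Y\to X$. Let $V\subset Y$ be a dense open set on
which $f$ is an open immersion. Take $S\neq\emptyset$ and an open set
$W\subset Y_S$ that meets the image of $Y(\AA_k)^*$. The open set
$W\cap f^{-1}(\Omega_S)$ is non-empty, hence so is its intersection $W'$ with
$\prod_{v\in S}V(k_v)$. Now $f(W')$ is a non-empty open subset of $\Omega_S$, so
it contains a $k$-point. This point comes from a point of $V(k)$ that lies
in $W$. $\Box$

\section{Abelian varieties of rank one} \label{abelian}

For an abelian variety $A$ over $k$ we denote by $A^0_\infty$ the identity
component of the compact Lie group $\prod_{v|\infty}A(k_v)$.

\begin{lem} \label{CT}
Suppose that the Shafarevich--Tate group of $A$ is finite, and that some point
$Q\in A(k)$ generates a dense subgroup of $A^0_\infty$. Then $A$ has property
{\rm (BM)}.
\end{lem}
{\em Proof.} Let $H$ be the closure of $A(k)$ in $A(\AA_k)$. We view
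$A_\infty^0$ as a subgroup of $A(\AA_k)$, with zero components at the finite
places. When the Shafarevich--Tate group is finite, the Cassels--Tate exact
sequence gives $A(\AA_k)^{\Br}=H+A^0_\infty$, see \cite{Wa} and
\cite[Prop.~6.2.4]{Sk}.

Any open subgroup of the profinite group $\prod_{v\nmid\infty}A(k_v)$ contains
$NQ$ for some $N\geq1$. The multiples of $NQ$ are dense in
$NA_\infty^0=A_\infty^0$. Hence $A^0_\infty\subset H$. $\Box$

\subsection{An elliptic curve}

We need three known results about an elliptic curve $E$ over a totally real
number field $F$. We denote by $E^\delta$ the quadratic twist of $E$ by
$\delta\in F^*$.

\smallskip

(A) If $E[3]$ is an absolutely irreducible representation of
$\Ga_{F(\zeta_3)}$, then $E$ is modular \cite[Thm.~3]{FLS}.

(B) Let $E$ be modular, let $\Sigma$ be a finite set of places of $F$, and let
$\delta_0\in F^*$. Let $\Psi$ be the set of $\delta\in F^*$ such that
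$\delta/\delta_0\in F_v^{*2}$ for all $v\in\Sigma$. If the root number
$w(E^\delta)$ is $-1$ for all $\delta\in\Psi$, then $L(E^\delta,s)$ has a simple
zero at $s=1$ for some $\delta\in\Psi$ \cite[Thm.~B]{FH}.

(C) Let $E$ be modular, with multiplicative reduction at some place. If
$L(E,s)$ has a simple zero at $s=1$, then $E(F)$ has rank $1$ and the
Shafarevich--Tate group of $E$ is finite. This is \cite[Thm.~A]{Zh}, combined
with Faltings' isogeny theorem.

\begin{prop} \label{curve}
Over any totally real number field $F$ there is an elliptic curve $E$ of rank
$1$, with finite Shafarevich--Tate group, such that some point of $E(F)$
generates a dense subgroup of $E_\infty^0$.
\end{prop}
{\em Proof.} Let $\sigma_1,\ldots,\sigma_n$ be the real embeddings of $F$, and
let $K\subset\R$ be the compositum of their images. Thus $K$ is Galois over
$\Q$. Let $E_0$ be the elliptic curve
$$y^2=x^3-x+1/4$$
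over $\Q$. It has conductor $37$, and the image of $\Ga_\Q$ acting on $E_0[3]$ is
$\GL_2(\Z/3)$, see \cite[5.5.6]{Se}. The image of $\Ga_K$ is a normal subgroup
that contains the image of complex conjugation, which is conjugate to
$\mathrm{diag}(1,-1)$. The conjugates of this matrix generate $\GL_2(\Z/3)$.
Hence the image of $\Ga_F$ is $\GL_2(\Z/3)$, and that of $\Ga_{F(\zeta_3)}$ is
$\SL_2(\Z/3)$. By (A) the curve $E_1=E_0\times_\Q F$ is modular, and so are its
quadratic twists.

Choose a prime $r\neq 2,37$ that splits completely in $K$. Consider the
following conditions on $\delta\in F^*$:

(1) $\delta$ is totally positive;

(2) $F(\sqrt\delta)/F$ is unramified at the places above $37$;

(3) $\delta$ has odd valuation at exactly one of the places above $r$.

\noindent
Let $\chi=\prod\chi_v$ be the quadratic character attached to $\delta$, and
assume (1) and (2). Twisting by $\delta$ multiplies the local root number of
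$E_1$ by $\chi_v(-1)$ at each finite place of good reduction. At a place $v|37$
the reduction is multiplicative and the factor is $\chi_v(\pi_v)$, where $\pi_v$
is a uniformiser. At the real places there is no change. We have $\chi_v(-1)=1$
for $v|37$ and for $v|\infty$, so the product formula gives
$$w(E_1^\delta)=w(E_1)\prod_{v|37}\chi_v(\pi_v).$$
By weak approximation there is therefore a $\delta_0$ satisfying (1), (2), (3)
with $w(E_1^{\delta_0})=-1$. These four properties depend only on the square
classes of $\delta_0$ at the places above $\infty$, $37$ and $r$. By (B) we find
$\delta$ satisfying (1), (2), (3) such that the $L$-function of $E=E_1^\delta$
has a simple zero at $s=1$. By (2) the curve $E$ has multiplicative reduction
above $37$. So by (C) it has rank $1$ and a finite Shafarevich--Tate group.

Put $\delta_i=\sigma_i(\delta)>0$. We claim that the $\delta_i$ have distinct
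classes in $K^*/K^{*2}$. As $r$ splits completely, the places of $F$ above $r$
correspond bijectively to the embeddings $F\to\Q_r$. Given $i$, choose
$\iota:K\to\Q_r$ such that $\iota\sigma_i$ corresponds to the place singled out
in (3). Then $\iota(\delta_i)$ has odd valuation, while $\iota(\delta_j)$ has even
valuation for $j\neq i$. This proves the claim.

Write $E$ as $\delta y^2=x^3-x+1/4$. At the real place given by $\sigma_i$, the
map $(x,y)\mapsto(x,y\sqrt{\delta_i})$ identifies the group of real points of $E$
with $E_0(\R)$. We thus have
$$E^0_\infty\simeq (E_0(\R)^0)^n\simeq(\R/\Z)^n.$$
Take a point $Q\in 2E(F)$ of infinite order. It lies in $E_\infty^0$; let
$(Q_1,\ldots,Q_n)$ be its image in $(E_0(\R)^0)^n$. Each $Q_i$ is a point of
infinite order in $E_0(K(\sqrt{\delta_i}))$, on which $\Ga_K$ acts through the
quadratic character attached to $\delta_i$. These characters are distinct, so
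$Q_1,\ldots,Q_n$ are linearly independent over $\Z$ as elements of the group
$E_0(\R)^0\simeq\R/\Z$. In other words, no non-trivial character of $(\R/\Z)^n$
vanishes at $(Q_1,\ldots,Q_n)$. By Kronecker's theorem $Q$ generates a dense
subgroup of $E^0_\infty$. $\Box$

\subsection{Blowing up the origin}

\begin{theo} \label{main1}
Let $k$ be a totally real number field and let $g\geq2$. There is an abelian
variety $A$ of dimension $g$ and rank $1$ over $k$ with the following
properties, where $X$ is the blowing-up of $A$ at the origin:

$(i)$ $A(k)$ is dense in $A(\AA_k)^{\Br}$;

$(ii)$ for any two finite places $v$, $w$ of different residue characteristics,
$X(k)$ is not dense in the image of $X(\AA_k)^{\et,\Br}$ in
$X(k_v)\times X(k_w)$.

\noindent In particular, neither {\rm (BM)} nor {\rm (EBM)} is a birational
invariant of surfaces over $k$.
\end{theo}
{\em Proof.} Let $F$ be a totally real extension of $k$ of degree $g$. Let $E$ be
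as in Proposition \ref{curve}, and let $A$ be the Weil restriction of $E$ from
$F$ to $k$. Then $A(k)=E(F)$ and $A^0_\infty=E^0_\infty$. By Shapiro's lemma $A$
and $E$ have the same Shafarevich--Tate group. So $(i)$ follows from Lemma
\ref{CT}.

Let $p$ and $q$ be the residue characteristics of $v$ and $w$. Choose
$Q\in A(k)$ of infinite order that lies in a pro-$p$ subgroup of $A(k_v)$ and in
a pro-$q$ subgroup of $A(k_w)$. The sequence $p^{i!}Q$, $i\geq1$, has a limit
point $(a_u)$ in the compact group $A(\AA_k)$. As $p^{i!}$ tends to $0$ in $\Z_p$
and to $1$ in $\Z_q$, we have $a_v=0$ and $a_w=Q$. Being a limit of $k$-points,
$(a_u)$ is in $A(\AA_k)^{\et,\Br}$.

Let $\log:A(k_v)\to\Lie(A)\otimes k_v$ be the logarithm. Since $A(k)$ has rank
$1$, the set $\log A(k)$ spans a line $\ell$ over $k_v$. The exceptional divisor
of $X$ is the space of lines in $\Lie(A)$. As $g\geq2$, it has a $k_v$-point
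$x_v\neq[\ell]$. For $u\neq v$ let $x_u\in X(k_u)$ be any point above $a_u$. By
Lemma \ref{bir} we have $(x_u)\in X(\AA_k)^{\et,\Br}$.

Suppose that a sequence $M_i\in X(k)$ converges to $(x_v,x_w)$. Let $R_i\in A(k)$
be the image of $M_i$. From $a_w\neq0$ we see that $R_i\neq0$ for large $i$. In
$A(k_v)$ the points $R_i$ tend to $0$, and $\log R_i\in\ell$. The logarithm is an
analytic chart at $0$ whose differential is the identity. Hence $M_i$ tends to
$[\ell]$ in $X(k_v)$. This contradicts the choice of $x_v$ and proves $(ii)$.
$\Box$

\begin{rem}
By $(ii)$, density on $X$ is not restored by discarding a finite set of places,
or by passing to connected components at the archimedean places.
\end{rem}

\section{Irregular varieties} \label{irregular}

In this section $k$ is an arbitrary number field.

\subsection{Confined points}

\begin{defi} \label{confined}
A point $P\in X(k)$ is {\em confined} if there exist

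a prime $p$, a non-empty set $S$ of places of $k$ above $p$, and a finite set
$T\supset S$ of finite places;

for each $v\in S$, a $k_v$-analytic function $f_v$ on a neighbourhood of $P$ in
$X(k_v)$ with $f_v(P)=0$ and $df_v(P)\neq0$;

\noindent such that every $M\in X(k)$ close enough to $P$ in $X_T$ satisfies
\begin{equation}
\sum_{v\in S}\Tr_{k_v/\Q_p}\,f_v(M)=0. \label{rel}
\end{equation}
\end{defi}

\begin{lem} \label{chab}
Let $X$ be a variety with a $k$-point, and let $A$ be its Albanese variety. Let
$S_0$ be a non-empty set of places above a prime $p$. Suppose that $X(k)$ is not
Zariski dense in $X$, or that the closure of $A(k)$ in $A_{S_0}$ is not open.
Then $X$ has a confined point, with $T=S\subset S_0$.
\end{lem}
{\em Proof.} Suppose first that the Zariski closure $W$ of $X(k)$ is not $X$. The
smooth locus of $W$ is open and dense in $W$, so it contains a $k$-point $P$.
There is a function $f\in\O_{X,P}$ that vanishes on $W$ and has $df(P)\neq0$. We
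take any $v\in S_0$ and put $T=S=\{v\}$ and $f_v=f$.

Now let $X(k)$ be Zariski dense, so that the closure $H$ of $A(k)$ in $A_{S_0}$
is not open. The logarithm
$$\log=(\log_v):A_{S_0}\longrightarrow\bigoplus_{v\in S_0}\Lie(A)\otimes k_v$$
is a homomorphism with finite kernel and a local isomorphism. Hence the
$\Z_p$-module $\log H$ is not open, and some non-zero $\Q_p$-linear form vanishes
on it. We write this form as $\sum_v\Tr_{k_v/\Q_p}\circ\lambda_v$, where
$\lambda_v$ is a $k_v$-linear form on $\Lie(A)\otimes k_v$. Let $S$ be the set of
$v$ with $\lambda_v\neq0$.

Let $\alpha:X\to A$ be an Albanese map. We regard $\lambda_v$ as an invariant
$1$-form on $A\times_kk_v$. For $v\in S$ the form $\alpha^*\lambda_v$ is non-zero,
so the $k$-points at which it vanishes are not Zariski dense in $X$. Thus there
is a point $P\in X(k)$ at which none of these forms vanishes. The functions
$$f_v(M)=\lambda_v\big(\log_v(\alpha(M)-\alpha(P))\big),\qquad v\in S,$$
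have $df_v=\alpha^*\lambda_v$, and they satisfy (\ref{rel}) for all $M\in X(k)$.
$\Box$

\begin{lem} \label{cover}
Let $Y\to X$ be a morphism of varieties which is a torsor of a constant finite
group $G$. Suppose that $P_1\in Y(k)$ is confined, with $T=S=\{v\}$. Then its
image $P\in X(k)$ is confined.
\end{lem}
{\em Proof.} The fibre above $M\in X(k)$ is described by a homomorphism
$\rho_M:\Ga_k\to G$, up to conjugation. By the theorems of Chevalley--Weil and
Hermite, only finitely many homomorphisms occur. For each non-trivial one,
Chebotarev's theorem gives a finite place at which its restriction is
non-trivial. Let $T$ consist of these places and $v$.

Let $M\in X(k)$ be close to $P$ in $X_T$. Since $P$ lifts to $Y(k)$ and $Y\to X$
is \'etale, $M$ lifts to $Y(k_u)$ for every $u\in T$. Hence $\rho_M$ is trivial,
so all points of $Y$ above $M$ are $k$-points. One of them is close to $P_1$ in
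$Y(k_v)$. It remains to transport $f_v$ to $X(k_v)$ by the local analytic
isomorphism $Y(k_v)\to X(k_v)$ at $P_1$. $\Box$

\subsection{A sequence of blowings-up}

When (\ref{rel}) involves several places, it need not restrict the directions
from which rational points approach $P$. We therefore pass to an exceptional
divisor of high multiplicity, which detects the values of a local coordinate
modulo $m$-th powers.

\begin{prop} \label{blow}
Let $X$ be a variety of dimension $d\geq2$ with a confined point. There exist a
morphism $B\to X$ which is a composition of blowings-up of $k$-points, a point
$P'\in B(k)$, a finite set $T$ of finite places, and an adelic point
$(x_v)\in B(\AA_k)^{\et,\Br}$ such that

$(i)$ the places $v$ with $x_v\neq P'$ lie in $T$, and their number is even;

$(ii)$ $(x_v)_{v\in T}$ is not in the closure of $B(k)$ in $B_T$.
\end{prop}
{\em Proof.} Let $P$, $p$, $S$, $T$ and $f_v$ be as in Definition \ref{confined}.
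Put $N=|S|$ and choose a bijection $j:S\to\{1,\ldots,N\}$. For $v\in S$ let
$n_v=[k_v:\Q_p]$, and let $\O_v$ be the ring of integers of $k_v$. The subgroup
$$G_v=p^{N\Z}\,(1+pn_v\O_v)$$
has finite index in $k_v^*$. Fix $m\geq1$ such that $k_v^{*m}\subset G_v$ for all
$v\in S$.

Choose local parameters $t_1,\ldots,t_d\in\O_{X,P}$ such that
$a_v=(\partial f_v/\partial t_1)(P)$ is non-zero for all $v\in S$. This is
possible because the tangent space at $P$ is not a finite union of proper
$k$-subspaces. Put $y_i=t_i/t_1$ for $i\geq2$, and $s=y_2$.

Let $X_0$ be the blowing-up of $X$ at $P$, and let $P_0\in X_0(k)$ be the point
above $P$ with local parameters $t_1,s,y_3,\ldots,y_d$. For $h=1,\ldots,m$ let
$X_h$ be the blowing-up of $X_{h-1}$ at $P_{h-1}$, and let $P_h\in X_h(k)$ be the
point above $P_{h-1}$ with local parameters
$$t_1/s^h,\quad s,\quad y_3/s^h,\ \ldots,\ y_d/s^h.$$
Let $B=X_m$, and let $E\simeq\P_k^{d-1}$ be the exceptional divisor of the last
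blowing-up. The functions $c=t_1/s^m$ and $u_i=y_i/s^m$, $i\geq3$, restrict to
coordinates on an open set $\A_k^{d-1}\subset E$. At each point of this open set
$s$ is a local equation of $E$.

Let $P'\in B(k)$ be a point above $P$ that is not in $E$, for example one coming
from a $k$-point of the exceptional divisor of $X_0$ other than $P_0$. For
$v\in S$ let $x_v\in E(k_v)$ be the point with coordinates
$$c=\frac{p^{j(v)}}{a_vn_v},\qquad u_3=\cdots=u_d=0.$$
Choose two distinct finite places $w,w'\notin S$ and add them to $T$. If $N$ is
odd, let $x_{w'}$ be any point of $E(k)$. At all remaining places put $x_v=P'$.
Then $(i)$ holds. Every $x_v$ lies above $P$, so $(x_v)\in B(\AA_k)^{\et,\Br}$ by
Lemma \ref{bir}.

To prove $(ii)$, suppose that $M\in B(k)$ is very close to $(x_v)_{v\in T}$. The
image of $M$ in $X$ is close to $P$ in $X_T$, so it satisfies (\ref{rel}). Since
$x_w=P'\notin E$, we have $M\notin E$, and therefore $s(M)\neq0$.

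Let $v\in S$. The functions $t_1,y_2,\ldots,y_d$ are regular and vanish at $x_v$.
Substituting $t_i=t_1y_i$ in the Taylor series of $f_v$, we obtain
$f_v=a_vcs^m(1+\varepsilon_v)$ near $x_v$, where $\varepsilon_v$ is analytic and
$\varepsilon_v(x_v)=0$. As $s(M)^m\in G_v$ and $G_v$ is open, this gives
$$f_v(M)\in n_v^{-1}p^{j(v)}G_v.$$
For $z\in\O_v$ the number $n_v^{-1}\Tr(1+pn_vz)=1+p\,\Tr(z)$ is a $p$-adic unit.
Hence $\Tr f_v(M)$ is non-zero, and its $p$-adic valuation is congruent to $j(v)$
modulo $N$. The terms of (\ref{rel}) thus have distinct valuations, and their sum
cannot be zero. This contradiction proves $(ii)$. $\Box$

\subsection{A conic bundle}

Following \cite{CPS}, by a \emph{conic bundle} we mean a flat surjective
morphism of varieties $Z\to B$ with reduced geometric fibres, whose generic fibre
is a smooth conic. We use two facts about such morphisms.

\smallskip

(D) Every torsor of a finite $k$-group scheme over $Z$ is pulled back from $B$
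\cite[Prop.~2.3]{CPS}.

(E) If $Z\to B$ is smooth above the complement of an integral divisor, then
$\Br(B)\to\Br(Z)$ is surjective \cite[Prop.~2.2 $(i)$]{CPS}.

\begin{lem} \label{form}
Let $v$ be a finite place, let $x\in\P^n(k_v)$, and let $e\geq n$ be an even
integer. There are arbitrarily small neighbourhoods $V$ of $x$ with the following
property. Some form $\Phi$ of degree $e$ over $k_v$ has no zero in $\P^n(k_v)$,
and its values have even valuation on $V$ and odd valuation outside $V$.
\end{lem}
{\em Proof.} We can assume that $x=(1:0:\ldots:0)$. Let $\pi$ be a uniformiser.
Let $\omega_1,\ldots,\omega_e$ be an integral basis of the unramified extension
of $k_v$ of degree $e$, and let $\nu(z_1,\ldots,z_n)$ be the norm of
$z_1\omega_1+\cdots+z_n\omega_n$. Then $v(\nu(z))=e\min_{i\geq1}v(z_i)$. For
$r\geq1$ put
$$\Phi=(\pi^rz_0)^e+\pi\,\nu(z_1,\ldots,z_n).$$
The two terms do not vanish simultaneously. When non-zero, the first has even
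valuation and the second has odd valuation. So $\Phi$ has no zero, and
$v(\Phi(z))$ is even exactly when $v(z_i)\geq r+v(z_0)$ for all $i\geq1$. $\Box$

\begin{prop} \label{conic}
Let $B$ be a variety of dimension at least $2$. Suppose that $P'\in B(k)$, a
finite set $T$ of finite places and $(x_v)\in B(\AA_k)^{\et,\Br}$ satisfy
conditions $(i)$ and $(ii)$ of Proposition \ref{blow}. Then there is a conic
bundle $Z\to B$ such that $Z(k)=\emptyset$ and
$Z(\AA_k)^{\et,\Br}\neq\emptyset$.
\end{prop}
{\em Proof.} Let $T_0\subset T$ be the set of places with $x_v\neq P'$. Choose
$a\in k^*$ such that $k_v(\sqrt a)$ is the unramified quadratic extension of
$k_v$ for each $v\in T$. As $|T_0|$ is even, there is a quaternion algebra over
$k$ ramified exactly at $T_0$. It is split by $k(\sqrt a)$, so it can be written
as $(a,b)$ with $b\in k^*$. For $v\in T$ the valuation $v(b)$ is odd if and only
if $v\in T_0$.

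Embed $B$ in $\P^n_k$, and fix homogeneous coordinates of $P'$ and an even
integer $e\geq n$. For $v\in T$ choose a neighbourhood $V_v$ of $x_v$ and a form
$\Phi_v$ as in Lemma \ref{form}. We take the $V_v$ so small that no point of
$B(k)$ lies in all of them, and that $P'\notin V_v$ for $v\in T_0$. Then
$\Phi_v(P')/b$ has even valuation for all $v\in T$. After dividing $\Phi_v$ by
this constant we have $\Phi_v(P')=b$.

The forms $\Phi$ of degree $e$ with $\Phi(P')=b$ make up an affine space over $k$.
By Bertini's theorem and weak approximation we can find such a form over $k$ which
cuts out a smooth divisor $D\subset B$ and is very close to $\Phi_v$ for each
$v\in T$. By compactness, the values of $\Phi$ and $\Phi_v$ then have the same
valuation at every point of $\P^n(k_v)$. The equation
$$\xi^2-a\eta^2=\Phi\,\zeta^2$$
defines a conic bundle $Z\to B$ inside the projective bundle of lines in
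$\O_B^{\oplus2}\oplus\O_B(-e/2)$. Indeed, $Z$ is smooth because $D$ is smooth, and
the geometric fibres are smooth conics outside $D$ and pairs of distinct lines
above $D$.

Any $M\in B(k)$ lies outside $V_v$ for some $v\in T$. Then $\Phi(M)$ has odd
valuation at $v$, so the fibre above $M$ has no $k_v$-point. Thus
$Z(k)=\emptyset$.

For $v\in T$ the valuation of $\Phi(x_v)$ is even. For $v\notin T$ the fibre above
$x_v=P'$ is the conic attached to $(a,b)$, which is split at $v$. Hence $x=(x_v)$
lifts to an adelic point $z$ of $Z$. Let us show that $z\in Z(\AA_k)^{\et,\Br}$.

By (D), any torsor of a finite $k$-group scheme over $Z$ has the form
$Z'=Z\times_BB'$ for a torsor $B'\to B$. After twisting we can assume that $x$
lifts to $x'\in B'(\AA_k)^{\Br}$. Let $B''$ be a connected component of $B'$. It
is a variety over some finite extension of $k$. The inverse image of $D$ in $B''$
is a smooth ample divisor. Since $\dim B''\geq2$, this divisor is connected, hence
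integral. Applying (E) to each component we see that $\Br(B')\to\Br(Z')$ is
surjective. Therefore the adelic point $(z,x')$ of $Z'$, which lifts $z$, is
orthogonal to $\Br(Z')$. $\Box$

\subsection{Failure of approximation and of the Hasse principle}

\begin{theo} \label{main2}
Let $X$ be a variety of dimension at least $2$ over a number field $k$, with
$X(k)\neq\emptyset$, and let $A$ be its Albanese variety. Assume that one of the
following conditions holds:

$(a)$ $\rk A(k)<[k:\Q]\dim A$;

$(b)$ for some prime $p$ the closure of $A(k)$ in $A(k\otimes\Q_p)$ is not open;

$(c)$ $X(k)$ is not Zariski dense in $X$.

\noindent Then there is a composition of blowings-up of $k$-points $B\to X$ such
that

$(i)$ $B(k)$ is not dense in $B(\AA_k)^{\et,\Br}$;

$(ii)$ there is a conic bundle $Z\to B$ with $Z(k)=\emptyset$ and
$Z(\AA_k)^{\et,\Br}\neq\emptyset$.
\end{theo}
{\em Proof.} The $p$-adic Lie group $A(k\otimes\Q_p)$ has dimension
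$[k:\Q]\dim A$, and the closure of $A(k)$ has dimension at most $\rk A(k)$. So
$(a)$ implies $(b)$. Under $(b)$ or $(c)$, Lemma \ref{chab} gives a confined
point. Now apply Propositions \ref{blow} and \ref{conic}. $\Box$

\medskip

To dispense with the arithmetic hypotheses we use a theorem of Mazur and Rubin
\cite[Thm.~1.2]{MR}. Let $A_0$ be a simple abelian variety over a number field
$k_1$, all of whose geometric endomorphisms are defined over $k_1$. Their theorem
implies that there are cyclic extensions $L/k_1$ of arbitrarily large degree with
$A_0(L)=A_0(k_1)$.

\begin{theo} \label{main3}
Let $X$ be a variety of dimension at least $2$ over a number field $k$. Suppose
that some open subgroup of $\pi_1(\ov X)$ has infinite abelianisation. Then the
conclusions of Theorem \ref{main2} hold for $X\times_kL$, for infinitely many
finite extensions $L/k$.
\end{theo}
{\em Proof.} The open subgroup can be taken to be normal. It defines a connected
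Galois \'etale covering of $\ov X$ with non-zero Albanese variety. Choose a finite
extension $k_1/k$ over which this covering is a torsor $Y\to X\times_kk_1$ of a
constant group, with $Y(k_1)\neq\emptyset$. Enlarging $k_1$, we can assume that
the Albanese variety $A$ of $Y$ has a non-zero simple quotient $A_0$ with all its
geometric endomorphisms defined over $k_1$.

Let $L/k_1$ be cyclic, of degree greater than $\rk A_0(k_1)$, with
$A_0(L)=A_0(k_1)$. Choose a finite place of $k_1$ that is inert in $L$. Let $v$ be
the place of $L$ above it, and let $p$ be its residue characteristic. Then
$[L_v:\Q_p]>\rk A_0(L)$, so the closure of $A_0(L)$ in $A_0(L_v)$ is not open. As
$A(L_v)\to A_0(L_v)$ is an open map, the closure of $A(L)$ in $A(L_v)$ is not open
either.

By Lemma \ref{chab} with $S_0=\{v\}$, followed by Lemma \ref{cover}, the variety
$X\times_kL$ has a confined point. We conclude by Propositions \ref{blow} and
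\ref{conic}. $\Box$

\begin{rem}
Let $A$ be an abelian surface as in Theorem \ref{main1}. By Theorem \ref{main2},
there is a threefold over $A$, with a conic as generic fibre, that violates the
Hasse principle with no \'etale Brauer--Manin obstruction, although $A$ has
property (BM). The theorem also applies to the Hilbert scheme of $n$ points on
$A$, whose Albanese variety is $A$. So (BM) does not pass from a variety to all
smooth projective models of its symmetric powers, a question considered in
\cite{CZ}.
\end{rem}

\begin{rem} \label{simply}
The variety $Z$ of Theorem \ref{main2} has the same fundamental group as $X$. If
$\ov X$ is simply connected, only condition $(c)$ is available. It holds for
varieties of general type under the Bombieri--Lang conjecture; compare the
conditional simply connected example in \cite{Sm}. The recent preprint \cite{RD}
quotes that conjecture as proved. We have not examined this claim, and nothing in
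the present paper depends on it.
\end{rem}

\section{Cases of birational invariance} \label{positive}

\subsection{Abelian varieties and ruled surfaces}

For abelian varieties, condition $(b)$ of Theorem \ref{main2} is the only way in
which birational invariance can fail.

\begin{theo} \label{main4}
Let $A$ be an abelian variety with property {\rm (BM)} over a number field $k$,
and let $n\geq0$ be such that $\dim A+n\geq2$. The following are equivalent:

$(i)$ every variety birationally equivalent to $A\times\P^n_k$ has property
{\rm (BM)};

$(ii)$ every variety birationally equivalent to $A\times\P^n_k$ has property
{\rm (EBM)};

$(iii)$ for every prime $p$ the closure of $A(k)$ in $A(k\otimes\Q_p)$ is open.
\end{theo}
{\em Proof.} It is clear that $(i)$ implies $(ii)$, and $(ii)$ implies $(iii)$ by
Theorem \ref{main2}.

Assume $(iii)$. The closure $H$ of $A(k)$ in $A(\AA_k)$ equals $A(\AA_k)^{\Br}$,
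so it contains $A_\infty^0$. Let $S$ consist of the archimedean places and the
places above finitely many primes $p_1,\ldots,p_r$. Let $H'$ be the image of $H$
in $\prod_iA(k\otimes\Q_{p_i})$. Choose $N\geq1$ such that
$N\cdot A(k\otimes\Q_{p_i})$ is a pro-$p_i$ group for each $i$. A closed subgroup
of a product of pro-$p_i$ groups, for distinct primes $p_i$, is the product of its
projections. By $(iii)$ the projections of $NH'$ are open, so $H'$ is open. As
$H$ contains $A_\infty^0$, the image of $H$ in $A_S$ is open.

Since $\Br(A\times\P^n_k)=\Br(A)$, the Brauer--Manin set of $A\times\P^n_k$ is
$H\times\P^n(\AA_k)$. The rational points are dense in it, and its projection to
any finite set of places is open. Now $(i)$ follows from Lemma \ref{open}. $\Box$

\begin{cor}
Let $k$ be a totally real number field. Property {\rm (BM)} passes from
$E\times\P^1_k$ to all birationally equivalent surfaces, for every elliptic curve
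$E$ over $k$, if and only if $k=\Q$.
\end{cor}
{\em Proof.} The surface $E\times\P^1_k$ has property (BM) if and only if $E$
does, and in that case $E(k)$ is infinite. For $k=\Q$ this implies condition
$(iii)$ above, because $E(\Q_p)$ has dimension $1$. For $k\neq\Q$, the curve of
Proposition \ref{curve} with $F=k$ has property (BM) by Lemma \ref{CT}. It has
rank $1<[k:\Q]$, so it does not satisfy $(iii)$. $\Box$

\subsection{Varieties with finite fundamental group}

Let $\Br_0(X)$ be the image of $\Br(k)$ in $\Br(X)$, and let $\Br_1(X)$ be the
kernel of $\Br(X)\to\Br(\ov X)$. The next proposition shows that the infinitude
of $\Br(X)/\Br_0(X)$ does not by itself destroy birational invariance.

\begin{prop} \label{finite}
Let $X$ be a variety over a number field $k$.

$(i)$ Suppose that $H^1(X,\O_X)=0$ and that $\Br(X)/\Br_1(X)$ is finite. If $X$
has property {\rm (BM)}, then so does every birationally equivalent variety.

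$(ii)$ Suppose that $Y\to X$ is a torsor of a finite $k$-group scheme such that
$\ov Y$ is connected and simply connected, and that
$\Br(Y^\sigma)/\Br_1(Y^\sigma)$ is finite for every twist. If $X$ has property
{\rm (EBM)}, then so does every birationally equivalent variety.
\end{prop}
{\em Proof.} In both cases we check the openness hypothesis of Lemma \ref{open}.

$(i)$ The group $\Pic(\ov X)$ is finitely generated, so $H^1(k_v,\Pic(\ov X))$ is
finite for each place $v$. This group contains $\Br_1(X_v)/\Br_0(X_v)$, where
$X_v=X\times_kk_v$. Hence $\Br(X)$ has finite image in $\Br(X_v)/\Br_0(X_v)$. It
follows that each point of $X(k_v)$ has a neighbourhood on which every element of
$\Br(X)$ is constant. So a point of $X(\AA_k)^{\Br}$ stays in this set when it is
moved slightly at finitely many places.

$(ii)$ Every torsor of a finite $k$-group scheme over $Y^\sigma$ comes from $k$, so
it has a twist with a section. Thus
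$Y^\sigma(\AA_k)^{\et,\Br}=Y^\sigma(\AA_k)^{\Br}$. By functoriality and by its
definition, $X(\AA_k)^{\et,\Br}$ is therefore the union of the images of the sets
$Y^\sigma(\AA_k)^{\Br}$. By the proof of $(i)$ each of these sets has open image
in $Y^\sigma_S$, and the maps $Y_S^\sigma\to X_S$ are open. $\Box$

\begin{rem}
Both parts apply to an Enriques surface $X$. Indeed, $\Br(\ov X)$ is finite, and
the Brauer group of a K3 surface over a number field is finite modulo constants
\cite{SZ}. So (BM) and (EBM) are birational invariants for Enriques surfaces. This
case is not covered by \cite[Prop.~6.1]{CPS}, since the torsion in $\Pic(\ov X)$
makes $\Br(X)/\Br_0(X)$ infinite.
\end{rem}

\end{document}
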